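\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{{\upharpoonright}}

\title{Thin Sets, large Continuum and global $\Sigma$-Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Hoffelner: for every uncountable regular cardinal $\kappa$, some generic extension of $L$ has continuum $\kappa$, satisfies $\Sigma^1_n$-uniformization for all $n \ge 2$, and has a $\Delta^1_3$ well-order of the reals. The forcing is a single ccc iteration whose conditions are finite sets ordered by reverse inclusion.
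\end{abstract}

\section{Introduction}

The subject of this note is uniformization of projective sets when the continuum is large. Reals are elements of $2^{\omega}$, and pointclasses are lightface unless stated otherwise.

\begin{definition}[Uniformization]
A pointclass $\Gamma$ has the uniformization property if every $A \subseteq 2^{\omega} \times 2^{\omega}$ in $\Gamma$ contains the graph of a function which has domain $\{x \mid \exists y\, A(x,y)\}$ and whose graph belongs to $\Gamma$.
\end{definition}

By the Novikov--Kond\^o--Addison theorem, $\ZFC$ proves that $\Sigma^1_2$ has this property \cite[4E]{Moschovakis}. At the higher levels, projective determinacy makes the property alternate between the $\Pi$-side and the $\Sigma$-side \cite[6C]{Moschovakis}. In $L$, on the other hand, it holds for every $\Sigma^1_n$ with $n \ge 2$, a pattern called \emph{global $\Sigma$-uniformization}. This is due to Addison \cite{Addison}, whose proof uses that the initial segments of the canonical well-order of the reals are countable. Hoffelner \cite{HoBPFA} found a way to force the same pattern together with the failure of $\CH$, and in \cite{HoLarge} he obtained the following theorem, of which we give a new proof.

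\begin{theorem}\label{main}
Assume $V=L$ and let $\kappa$ be an uncountable regular cardinal. There is a ccc forcing extension of $L$ in which
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$,
\item for every $n \ge 2$, both lightface and boldface $\Sigma^1_n$ have the uniformization property,
\item the reals have a lightface $\Delta^1_3$ well-order.
\end{enumerate}
\end{theorem}

The forcing in \cite{HoLarge} is not ccc, but apart from this the statement is the one given there. Projective well-orders with large continuum go back to Harrington \cite{Harrington}; see also Fischer, Friedman and Zdomskyy \cite{FFZ}. Using the coding of \cite{FFZ}, Hoffelner \cite{HoMA} has since combined (2) and (3) with Martin's Axiom and $2^{\aleph_0}=\aleph_3$. We do not consider Martin's Axiom here.

From these papers we keep the general plan. One fixes a $\Sigma^1_3$ predicate ``$x$ is coded'', makes it true of selected reals along an iteration, and checks that no other real satisfies it in the end. The reals are ordered by their first appearance, and Shoenfield absoluteness controls the third projective level. Our proof differs in two respects.

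The first is the predicate. The coding in \cite{HoLarge} is built from Cohen subsets of $\omega_1$, an independent sequence of Suslin trees, localization to countable models and almost disjoint coding. We use none of these. A real $x$ determines a set of scales, and $x$ counts as coded if the constructible reals can be covered by countably many sets which are small at these scales. That no unwanted real is coded follows from a $\Delta$-system argument and the pigeonhole principle. Our small sets are a variant of slaloms. The idea of separating slalom covering properties by rapidly growing parameters is taken from Goldstern and Shelah \cite{GS}, and it was used with finite support iterations by Kamo and Osuga \cite{KO} and by Brendle and Mej\'ia \cite{BM}. We know of no earlier application of it to projective coding.

The second is the treatment of the higher levels. In \cite{HoLarge,HoMA} each level has its own predicate, and truth values are copied into it by rules which depend on the parity of the level. We code just one set, which makes $\Sigma^1_3$ closed under quantification over initial segments of the well-order. Such closure is the classical feature of good well-orders \cite[5A]{Moschovakis}. The usual collection argument carries it to all higher levels, and Addison's choice of least witnesses then applies, even though the initial segments may be uncountable.

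Section 2 introduces thin sets. Section 3 defines the coding forcing and shows that its iterations code only the intended reals. Section 4 reduces the theorem to a property of a well-order. The iteration is chosen in Section 5 and the proof is completed in Section 6. Besides $\Sigma^1_2$-uniformization we use only textbook facts \cite{Jech}: the set of constructible reals is $\Sigma^1_2$; $\Pi^1_2$ statements are absolute between $L[G]$ and its inner models (Shoenfield); the $\Delta$-system lemma; and the basic theory of finite support iterations of ccc forcings.

\section{Thin sets, Luzin sets}

Let $R = 2^{\omega} \cap L$. For $A \subseteq 2^{\omega}$ and $l<\omega$ write $A \res l = \{a \res l \mid a \in A\}$. Fix a recursive list $(s_n \mid n<\omega)$ in which every finite binary sequence occurs infinitely often.

\begin{definition}
Let $x$ be a real. A set $A \subseteq 2^{\omega}$ is \emph{$x$-thin} if
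\[ |A \res (n+1)!| \le 2^{n!} \quad \text{for every $n$ with } s_n \subset x. \]
We say that $x$ is \emph{coded} if $R$ is covered by countably many $x$-thin sets.
\end{definition}

Singletons are $x$-thin, and a set is $x$-thin if and only if all its finite subsets are. Thinness is absolute, so a coded real stays coded in every larger model.

\begin{lemma}\label{complexity}
The set of coded reals is $\Sigma^1_3$.
\end{lemma}
\begin{proof}
A real $x$ is coded if and only if there is a sequence $(T_k \mid k<\omega)$ of subsets of $2^{<\omega}$ such that each $T_k$ has at most $2^{n!}$ elements of length $(n+1)!$ whenever $s_n \subset x$, and
\[ \forall a\, \bigl(a \in L \rightarrow \exists k\, \forall l\, (a \res l \in T_k)\bigr). \]
The first requirement is arithmetical and the second is $\Pi^1_2$.
\end{proof}

The next lemma says how far a thin set can be enlarged. There is more room if the scale $n$ is irrelevant to $y$, and the whole coding rests on this difference.

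\begin{lemma}\label{enlarge}
Suppose that $A$ is $y$-thin and $B \res n! = A \res n!$. Then $B$ is $y$-thin in each of the following cases:
\begin{enumerate}
\item[(a)] $|B| \le 2^{n!}$;
\item[(b)] $|B| \le 2^{(n+1)!}$ and $s_n \not\subset y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_i \subset y$. We need $|B \res (i+1)!| \le 2^{i!}$. If $i<n$, then $B \res (i+1)! = A \res (i+1)!$. If $i>n$, then $|B| \le 2^{(n+1)!} \le 2^{i!}$. If $i=n$, then we are in case (a), which gives the bound.
\end{proof}

Finally we recall the classical construction of a Luzin set.

\begin{lemma}\label{luzin}
Assume $\CH$. There is an uncountable $X \subseteq 2^{\omega}$ such that for every uncountable $X' \subseteq X$ there is $d<\omega$ with $|X' \res l| \ge 2^{l-d}$ for all $l$.
\end{lemma}
\begin{proof}
List the closed nowhere dense sets in order type $\omega_1$. By the Baire category theorem, choose the $\alpha$-th point of $X$ outside the first $\alpha$ of these sets and different from the earlier points. An uncountable $X' \subseteq X$ is then dense in some basic open set $\{a \mid t \subset a\}$. Let $d$ be the length of $t$.
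\end{proof}

\section{The coding forcing}

For a real $y$, let $\Code(y)$ consist of the finite sets $p \subseteq \omega \times R$ all of whose sections $p(k)=\{a \mid (k,a) \in p\}$ are $y$-thin, ordered by reverse inclusion.

\begin{lemma}\label{onestep}
$\Code(y)$ has the ccc, forces that $y$ is coded, and adds a new real.
\end{lemma}
\begin{proof}
Given $p$, choose $n$ with $2|p| \le 2^{n!}$, and label $p$ by $n$ and the finite set $\{(k,a \res n!) \mid (k,a) \in p\}$. There are countably many labels. By Lemma \ref{enlarge}(a), the union of two conditions with the same label is a condition. This proves the ccc.

Let $H$ be generic and put $A_k = \bigcup_{p \in H} p(k)$. Every finite subset of $A_k$ is $y$-thin, hence so is $A_k$. For any $a \in R$, a condition $p$ can be extended by $(k,a)$ whenever $p(k)=\emptyset$. So the sets $A_k$ cover $R$.

As $R$ is not $y$-thin, it has a minimal finite subset $F$ which is not $y$-thin. Fix $a \in F$. If $p(k)=\emptyset$, then $p \cup \{(k,a)\}$ forces $a \in A_k$, whereas $p \cup (\{k\} \times (F \setminus \{a\}))$ forces $a \notin A_k$. By density, $\{k \mid a \in A_k\}$ is a new subset of $\omega$.
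\end{proof}

Now work in $L$ and consider any finite support iteration $(\forceP_{\xi} \mid \xi \le \kappa)$ whose $\xi$-th factor is $\Code(\dot y_{\xi})$, where $\dot y_{\xi}$ is a $\forceP_{\xi}$-name for a real. For finite $p \subseteq \kappa \times \omega \times R$ put
\[ p^{<\eta} = p \cap (\eta \times \omega \times R), \qquad p(\eta,j) = \{a \mid (\eta,j,a) \in p\}, \]
and let $\supp(p)$ be the set of ordinals which occur as first coordinates in $p$. The conditions of each factor are elements of $L$, and the order between them does not depend on $\dot y_{\xi}$. By induction on $\xi$, the conditions whose coordinates are all check names are therefore dense. So we may take $\forceP_{\xi}$ to be the set of finite $p \subseteq \xi \times \omega \times R$ such that for every $\eta<\xi$,
\[ p^{<\eta} \in \forceP_{\eta} \quad \text{and} \quad p^{<\eta} \Vdash \text{``$p(\eta,j)$ is $\dot y_{\eta}$-thin for all $j$''}, \]
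ordered by reverse inclusion. By Lemma \ref{onestep}, $\forceP_{\kappa}$ has the ccc.

\begin{lemma}\label{exact}
If $G \subseteq \forceP_{\kappa}$ is generic over $L$, then the coded reals of $L[G]$ are exactly the reals $y_{\xi} = \dot y_{\xi}^G$, $\xi<\kappa$.
\end{lemma}
\begin{proof}
Each $y_{\xi}$ is coded by Lemma \ref{onestep}. For the converse, suppose that $p$ forces that $\dot x$ is a real different from every $\dot y_{\xi}$, and that the $\dot x$-thin sets $\dot A_k$, $k<\omega$, cover $R$. We work in $L$ and find an extension of $p$ which puts too many reals into one $\dot A_k$.

\medskip
\noindent\emph{Step 1: thinning out.} Let $X \subseteq R$ be as in Lemma \ref{luzin}. For each $a \in X$ choose $p_a \le p$ and $k_a$ with $p_a \Vdash a \in \dot A_{k_a}$. Passing to an uncountable subset of $X$, we may assume that $k_a=k$ is constant and that the sets $\supp(p_a)$ form a $\Delta$-system with root $\Delta$. Since $\Delta$ is finite, we can next choose $q_a \le p_a$ and $s \in 2^{<\omega}$ such that
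\begin{equation}\label{separate}
q_a \Vdash \text{``$s \subset \dot x$, and $s \not\subset \dot y_{\xi}$ for all $\xi \in \Delta$''}.
\end{equation}
Shrinking $X$ once more, we may assume that $s$ does not depend on $a$, and that there is $m<\omega$ with $|q_a| \le m$ and $q_a \subseteq \kappa \times m \times R$ for all $a \in X$. As $X$ is still uncountable, there is $d$ with $|X \res l| \ge 2^{l-d}$ for all $l$.

\medskip
\noindent\emph{Step 2: counting.} The \emph{$n$-trace} of $a \in X$ is the set
\[ \{(\xi,j,b \res n!) \mid (\xi,j,b) \in p_a,\ \xi \in \Delta\}. \]
It consists of at most $m$ elements of a fixed set of size $m|\Delta|2^{n!}$. So there are at most $c \cdot 2^{m \cdot n!}$ different $n$-traces, where $c=(m|\Delta|+1)^m$. Fix $n$ with $s_n=s$ which is so large that, for $N=2^{n!}+m+1$,
\[ c \cdot 2^{m \cdot n!} \cdot N \le 2^{(n+1)!-d} \qquad \text{and} \qquad m(N+1) \le 2^{(n+1)!}. \]
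This is possible because both left-hand sides are $O(2^{(m+1) \cdot n!})$, while $(n+1)! = (n+1) \cdot n!$. By the first inequality and the pigeonhole principle, there is $Y \subseteq X$ of size $N$ whose members have the same $n$-trace and pairwise distinct restrictions to $(n+1)!$.

Fix $a^* \in Y$, write $q=q_{a^*}$, and let
\[ Z = \{a \in Y \mid \supp(p_a) \cap \supp(q) \subseteq \Delta\}. \]
The sets $\supp(p_a) \setminus \Delta$ are pairwise disjoint and $|\supp(q)| \le m$. Hence $|Z| \ge N-m > 2^{n!}$.

\medskip
\noindent\emph{Step 3: amalgamating.} Let $r = q \cup \bigcup_{a \in Z} p_a$. Then $|r| \le m(N+1) \le 2^{(n+1)!}$. We show by induction on $\xi \le \kappa$ that $r^{<\xi} \in \forceP_{\xi}$. Limit steps are immediate. Suppose that $r^{<\xi} \in \forceP_{\xi}$, and note that it extends $q^{<\xi}$ and each $p_a^{<\xi}$, $a \in Z$. We must check that it forces each $r(\xi,j)$ to be $\dot y_{\xi}$-thin.

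If $\xi \notin \Delta$, then at most one of the conditions $q$ and $p_a$, $a \in Z$, has $\xi$ in its support. So $r(\xi,j)$ is empty or is the corresponding section of that condition, and is forced to be $\dot y_{\xi}$-thin.

If $\xi \in \Delta$, then $r(\xi,j) \res n! = q(\xi,j) \res n!$, because every $a \in Z$ has the same $n$-trace as $a^*$, and $p_{a^*} \subseteq q$. The condition $q^{<\xi}$ forces that $q(\xi,j)$ is $\dot y_{\xi}$-thin. It also forces $s_n \not\subset \dot y_{\xi}$, by \eqref{separate} and since $\dot y_{\xi}$ is a $\forceP_{\xi}$-name. By Lemma \ref{enlarge}(b), it forces that $r(\xi,j)$ is $\dot y_{\xi}$-thin.

Thus $r$ is a condition below $p$. It forces $s_n \subset \dot x$ and $Z \subseteq \dot A_k$. But $|Z \res (n+1)!| = |Z| > 2^{n!}$, so $r$ forces that $\dot A_k$ is not $\dot x$-thin, a contradiction.
\end{proof}

\section{Suitable well-orders}

This section is carried out in $\ZFC$. We write $x \oplus u$ for the recursive join of two reals, and $v = v_0 \oplus v_1$ for the decomposition of a real $v$.

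\begin{definition}
A well-order $\prec$ of the reals is \emph{suitable} if its order type is a regular cardinal and $\Sigma^1_3$ is closed under $\forall v \prec x$, that is, for every $\Sigma^1_3$ relation $A(v,u)$ the set $\{(x,u) \mid \forall v \prec x\, A(v,u)\}$ is $\Sigma^1_3$.
\end{definition}

Using joins, $u$ may stand for any finite list of real variables, which may include $x$.

\begin{lemma}\label{addison}
If $\prec$ is suitable, then $\prec$ is $\Delta^1_3$, and lightface and boldface $\Sigma^1_n$ have the uniformization property for every $n \ge 2$.
\end{lemma}
\begin{proof}
We have $x \preceq y$ if and only if $\forall v \prec x\, (v \ne y)$. So $\preceq$ is $\Sigma^1_3$, and hence so is $\prec$. Since $x \prec y$ is equivalent to $\lnot(y \preceq x)$, the order is $\Delta^1_3$.

Next we show by induction on $n \ge 3$ that $\Sigma^1_n$ is closed under $\forall v \prec x$. Assume this for $n$, so that, dually, $\Pi^1_n$ is closed under $\exists w \prec b$. Let $P$ be $\Pi^1_n$. As the order type of $\prec$ is regular,
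\[ \forall v \prec x\ \exists w\, P(v,w,u) \iff \exists b\ \forall v\, \bigl(v \prec x \rightarrow \exists w \prec b\ P(v,w,u)\bigr). \]
The formula in parentheses is $\Pi^1_n$, so the right-hand side is $\Sigma^1_{n+1}$.

Now let $n \ge 3$ and $A(x,y) \iff \exists z\, P(x,y,z)$, where $P$ is $\Pi^1_{n-1}$. The relation
\[ A^*(x,y) \iff \exists z\, \bigl(P(x,y,z) \land \forall v \prec (y \oplus z)\ \lnot P(x,v_0,v_1)\bigr) \]
is $\Sigma^1_n$ by the previous paragraph. It says that $y$ is the first component of the $\prec$-least $v$ with $P(x,v_0,v_1)$, so it uniformizes $A$. The case $n=2$ is the Novikov--Kond\^o--Addison theorem. A boldface set has the form $\{(x,y) \mid A(c \oplus x,y)\}$ for a lightface $A$ and a real $c$, and it is uniformized by $\{(x,y) \mid A^*(c \oplus x,y)\}$.
\end{proof}

\section{Defining the iteration}

It remains to choose the names $\dot y_{\xi}$ so that the extension has a suitable well-order. Fix a universal $\Sigma^1_3$ formula
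\[ U(v,u) \equiv \exists w\, \psi(v,u,w), \qquad \psi \text{ a } \Pi^1_2 \text{ formula}, \]
so that every $\Sigma^1_3$ relation in $(v,u)$ has the form $U(v,0^e1^{\frown}u)$ for some $e<\omega$. We aim to code precisely those $x \oplus u$ for which $\forall v \prec x\, U(v,u)$.

Work in $L$, with $\kappa$ uncountable and regular. A \emph{prename} is a countable set $\tau$ of pairs $(i,p)$, where $i<\omega$ and $p$ is a finite subset of $\kappa \times \omega \times R$. For a filter $G$, let $\tau[G]$ be the characteristic function of $\{i \mid \exists p \in G\ (i,p) \in \tau\}$. There are $\kappa^{\aleph_0}=\kappa$ prenames, and each of them mentions only boundedly many ordinals below $\kappa$. So we can fix a list $(\tau_{\xi} \mid \xi<\kappa)$ in which every prename occurs unboundedly often, $\tau_0=\emptyset$, and $\tau_{\xi}$ mentions only subsets of $\xi \times \omega \times R$.

Suppose that $\forceP_{\xi}$ has been defined, and let $G_{\xi} \subseteq \forceP_{\xi}$ be generic. The model $L[G_{\xi}]$ contains the sequence of reals
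\[ z_{\eta} = \tau_{\eta}[G_{\xi}], \qquad \eta \le \xi. \]
Here $z_{\eta}$ depends only on $G_{\xi} \cap \forceP_{\eta}$, so it keeps its value at all later stages. Note that $z_0$ is the constant zero real $\bar 0$. Put $y_{\xi}=z_{\xi}$ if there are $\eta<\xi$ and a real $u$ such that
\begin{equation}\label{rule}
z_{\xi} = z_{\eta} \oplus u \quad \text{and} \quad L[G_{\xi}] \models \forall \zeta<\eta\ U(z_{\zeta},u),
\end{equation}
and put $y_{\xi}=\bar 0$ otherwise. Let $\dot y_{\xi}$ be a name for this real, and use $\Code(\dot y_{\xi})$ as the next factor.

\section{Properties of the extension}

Let $G \subseteq \forceP_{\kappa}$ be generic over $L$ and $G_{\xi}=G \cap \forceP_{\xi}$. By the ccc, cardinals and cofinalities are preserved, and every real of $L[G]$ is $\tau[G]$ for some prename $\tau$. Hence every real equals $z_{\xi}$ for unboundedly many $\xi<\kappa$. Since each stage adds a new real, $2^{\aleph_0}=\kappa$ in $L[G]$.

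Let $v \prec x$ if $v$ first occurs in $(z_{\xi} \mid \xi<\kappa)$ before $x$ does. This is a well-order of the reals of order type $\kappa$, with least element $\bar 0$.

\begin{lemma}\label{bounded}
In $L[G]$, for all reals $x$ and $u$,
\[ x \oplus u \text{ is coded} \iff \forall v \prec x\ U(v,u). \]
\end{lemma}
\begin{proof}
Suppose that $x \oplus u$ is coded. By Lemma \ref{exact}, $x \oplus u = y_{\xi}$ for some $\xi$. If $x=\bar 0$, there is nothing to prove. Otherwise \eqref{rule} holds at stage $\xi$ for this $u$ and some $\eta$ with $z_{\eta}=x$. Every $v \prec x$ is $z_{\zeta}$ for some $\zeta<\eta$. So $U(v,u)$ holds in $L[G_{\xi}]$, and by Shoenfield absoluteness it holds in $L[G]$.

Conversely, assume $\forall v \prec x\ U(v,u)$, and let $\eta$ be least with $z_{\eta}=x$. For each $\zeta<\eta$ we have $z_{\zeta} \prec x$, so there is $\gamma(\zeta)<\kappa$ with $\psi(z_{\zeta},u,z_{\gamma(\zeta)})$. As $\kappa$ is regular, there is a $\xi<\kappa$ above $\eta$ and all the $\gamma(\zeta)$ such that $z_{\xi}=x \oplus u$. Then $u$ and all the reals $z_{\zeta}$, $z_{\gamma(\zeta)}$ lie in $L[G_{\xi}]$, and $\psi$ is absolute. So \eqref{rule} holds at stage $\xi$, and $x \oplus u = y_{\xi}$ is coded.
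\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $\forceP_{\kappa}$ has the ccc, that $2^{\aleph_0}=\kappa$ in $L[G]$, and that $\prec$ has the regular order type $\kappa$. By Lemmas \ref{complexity} and \ref{bounded}, the relation $\forall v \prec x\ U(v,u)$ is $\Sigma^1_3$ in $L[G]$. Since $U$ is universal, $\prec$ is suitable. Lemma \ref{addison} now gives (2) and (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Addison} J. W. Addison, \textit{Some consequences of the axiom of constructibility.} Fundamenta Mathematicae 46, pp. 337--357, 1959.

\bibitem{BM} J. Brendle and D. A. Mej\'ia, \textit{Rothberger gaps in fragmented ideals.} Fundamenta Mathematicae 227, pp. 35--68, 2014.

\bibitem{FFZ} V. Fischer, S. D. Friedman and L. Zdomskyy, \textit{Cardinal characteristics, projective wellorders and large continuum.} Annals of Pure and Applied Logic 164, pp. 763--770, 2013.

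\bibitem{GS} M. Goldstern and S. Shelah, \textit{Many simple cardinal invariants.} Archive for Mathematical Logic 32, pp. 203--221, 1993.

\bibitem{Harrington} L. Harrington, \textit{Long projective wellorderings.} Annals of Mathematical Logic 12, pp. 1--24, 1977.

\bibitem{HoBPFA} S. Hoffelner, \textit{The global $\Sigma^1_{n+2}$-Uniformization Property and $\mathsf{BPFA}$.} Advances in Mathematics, 2025.

\bibitem{HoLarge} S. Hoffelner, \textit{A Universe with large Continuum, global $\Sigma$-Uniformization and a projective Well-Order of its Reals.} arXiv:2506.12393, 2025.

\bibitem{HoMA} S. Hoffelner, \textit{Martin's Axiom, Large Continuum and Global $\Sigma^1_n$-Uniformization.} arXiv:2605.21189, 2026.

\bibitem{Jech} T. Jech, \textit{Set Theory.} Third Millennium Edition, Springer, 2003.

\bibitem{KO} S. Kamo and N. Osuga, \textit{Many different covering numbers of Yorioka's ideals.} Archive for Mathematical Logic 53, pp. 43--56, 2014.

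\bibitem{Moschovakis} Y. N. Moschovakis, \textit{Descriptive Set Theory.} Second edition, American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
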